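# Counting jumps instead of increments: a short proof of the functional limit theorem for the sequential empirical tail integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoffmann, Vetter and Dette base their inference for gradual changes in the jumps of an Itô semimartingale on a functional central limit theorem for the sequential empirical tail integral. We give a short, elementary proof of that theorem. We show that the count of large increments is uniformly close to the count of large jumps. The latter is a Poisson process, whose limit theorem follows from Doob's inequality and the scalar central limit theorem. The same argument gives their bootstrap theorem. The proof needs no differentiability of the Lévy density, and an example shows that their sampling condition is sharp.

## 1. The theorem

For each $n$, let $\Delta=\Delta_n>0$ and $k=n\Delta$. We observe the increments $x_j=X_{j\Delta}-X_{(j-1)\Delta}$, $1\le j\le n$, of a process $X=X^{(n)}$ with

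$$
dX_s=b_s\,ds+\sigma_s\,dW_s+\int_{|u|\le1}u\,(\mu-\bar\mu)(ds,du)+\int_{|u|>1}u\,\mu(ds,du).
$$

Here $W$ is a Brownian motion, and $\mu$ is a Poisson random measure with intensity $\bar\mu(ds,du)=g(s/k,du)\,ds$ for $0\le s\le k$. The kernel $g$ does not depend on $n$. The coefficients $b$ and $\sigma$ are predictable, and they may depend on $n$ and on the jumps. We assume:

- **(A1)** $\sup_{y\in[0,1]}\int(1\wedge u^2)\,g(y,du)<\infty$, and $g(y,du)=h(y,u)\,du$ with $h$ bounded on $[0,1]\times\{|u|\ge a\}$ for every $a>0$.
- **(A2)** $\sup_{n,s}\,(E|b_s|^\alpha+E|\sigma_s|^p)<\infty$ for some $p>2$, where $\alpha=3p/(p+4)$.
- **(A3)** $\Delta\to0$, $k\to\infty$ and $n\Delta^{1+\tau}\to0$, where $\tau=(p-2)/(p+1)$.

These conditions are implied by Assumption 2.4 of Hoffmann, Vetter and Dette [HVD]. That assumption also requires piecewise continuity in $y$, and a continuous derivative $\partial_uh$ that is bounded outside each neighbourhood of $u=0$.

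Fix $\varepsilon>0$. Let $A=[0,1]\times\{|z|\ge\varepsilon\}$, and let $\|\cdot\|$ be the norm of $\ell^\infty(A)$. Put $I(z)=[z,\infty)$ for $z>0$ and $I(z)=(-\infty,z]$ for $z<0$. Let $\Lambda$ be the finite measure $g(y,du)\,dy$ on $A$. For $t=(\theta,z)\in A$, define

$$
Q_t=[0,\theta]\times I(z),\qquad U(t)=\Lambda(Q_t),\qquad U_n(t)=\frac1k\sum_{j\le n\theta}1\{x_j\in I(z)\},
$$

and let $G_n=\sqrt k\,(U_n-U)$.

**Theorem 1** (contains [HVD, Theorem 3.1]). *Under (A1)–(A3), $G_n\rightsquigarrow G$ in $\ell^\infty(A)$, where $G$ is a tight centred Gaussian process with*

$$
E\,G(t_1)G(t_2)=\Lambda(Q_{t_1}\cap Q_{t_2})=\int_0^{\theta_1\wedge\theta_2}g\big(y,I(z_1)\cap I(z_2)\big)\,dy .
$$

*Define a semimetric $\rho$ by setting, for $\theta_1\le\theta_2$,*

$$
\rho(t_1,t_2)^2=\Lambda(Q_{t_1}\triangle Q_{t_2})=\int_0^{\theta_1}g\big(y,I(z_1)\triangle I(z_2)\big)\,dy+\int_{\theta_1}^{\theta_2}g\big(y,I(z_2)\big)\,dy .
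$$

*Then $(A,\rho)$ is totally bounded, and almost all paths of $G$ are uniformly $\rho$-continuous.*

## 2. Previous work and what is new

For Lévy processes, Donsker theorems for this estimator were proved by Bücher and Vetter [BV] and by Nickl, Reiß, Söhl and Trabs [NRST]. Bücher, Hoffmann, Vetter and Dette [BHVD] treated the sequential process for semimartingales, and [HVD] allowed the jump measure to vary continuously in time. The papers [HV, HD] study weighted statistics that include small jumps, under different assumptions.

The only proof of [HVD, Theorem 3.1] that I know is the one given by [HVD] together with [BHVD]. It has four parts.

1. A tail bound for processes with small jumps [HVD, Lemma 6.2], extending [RW].
2. A small-time expansion of the tail probabilities of an increment, with error $O(\Delta^2)$ [HVD, Lemma 6.3]. This controls the bias, and it uses Itô's formula and the derivative of $h$.
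3. An application of the empirical-process central limit theorem for manageable triangular arrays [K2, Theorem 11.16] to the increments of the jump part.
4. A separate argument that restores the drift and the Brownian part, uniformly on $A$.

For parts 3 and 4, [HVD] refers to the proofs in [BHVD]. The bootstrap then needs another empirical-process theorem [K1, Theorem 3] and another version of part 4.

**What is new.** The main new step is Lemma 1. It compares $G_n$ directly with the centred count of the true jumps, uniformly on $A$ and with an explicit rate. That count is exactly Poisson and exactly unbiased, so no small-time expansion and no entropy or manageability argument is needed. The whole proof of Theorem 1 is in Sections 3 and 4.

There are three by-products:

- Differentiability of $h$ is not needed.
- The bootstrap theorem follows with no further semimartingale estimates (Section 5).
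- The leading term in Lemma 1 is attained, so the sampling condition in (A3) is sharp (Section 6).

**Borrowed ideas.** Aït-Sahalia and Jacod [AJ, Appendix B] compare large increments with large jumps at a single shrinking threshold on a fixed time horizon. The cutoff $\Delta^{\tau/2}$ and the moment bound for the continuous part are as in [HVD]. Lemma 2 is of classical type [W, BW], and the double use of Doob's inequality goes back to Wichura [W] and Cairoli [C]. We prove it in full.

**Tools.** We use basic properties of Poisson random measures, the scalar central limit theorem, and the inequalities of Markov, Jensen, Doob and Burkholder–Davis–Gundy. We also use three general facts about weak convergence in $\ell^\infty(A)$.

- **(F1)** [VW, Theorems 1.5.4 and 1.5.6]. Suppose the finite-dimensional laws of $Z_n$ converge. Suppose also that for each $\gamma>0$ there is a finite partition of $A$ such that the largest oscillation $\omega_n$ of $Z_n$ over a cell satisfies $\limsup_nP^*(\omega_n>\gamma)<\gamma$. Then $Z_n$ converges weakly to a tight process with the limiting finite-dimensional laws.
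- **(F2)** [VW, Example 1.5.10]. If $G$ is a tight centred Gaussian process, then $A$ is totally bounded under the semimetric $\|G(t)-G(t')\|_{L^2}$, and almost all paths are uniformly continuous for it.
- **(F3)** [VW, Section 1.12]. For tight $G$, we have $Z_n\rightsquigarrow G$ if and only if $\sup_{f\in BL_1}|E^*f(Z_n)-Ef(G)|\to0$. Here $BL_1$ is the set of 1-Lipschitz functions bounded by 1.

By one-sided continuity, all suprema over $A$ below reduce to countable ones and are therefore measurable. The letter $C$ denotes constants that do not depend on $n$ or on any running index.

## 3. Large increments against large jumps

Define the centred count of the true jumps by

$$
G_n^\circ(\theta,z)=k^{-1/2}(\mu-\bar\mu)\big([0,k\theta]\times I(z)\big).
$$

Since $\bar\mu([0,k\theta]\times I(z))=kU(\theta,z)$, the processes $G_n$ and $G_n^\circ$ have the same centring.

**Lemma 1.** *Assume (A1), (A2), $\Delta\to0$ and $k\to\infty$. Then for all large $n$,*

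$$
E\|G_n-G_n^\circ\|\le C\Big(\sqrt{n\Delta^{1+\tau}}+\frac{\log k}{\sqrt k}\Big).
$$

**Proof.** Put $a=\min(\varepsilon/3,1)$ and $v=\Delta^{\tau/2}$, and take $n$ so large that $v<a$. Since $\tau<1$ and $\alpha(1-\tau/2)=p(1-\tau)/2=1+\tau/2$, we have

$$
\Delta\le\sqrt\Delta\le v,\qquad (\Delta/v)^\alpha=(\sqrt\Delta/v)^p=\Delta v. \tag{1}
$$

Let $T_j=((j-1)\Delta,j\Delta]$. Call a jump *large* if its absolute size exceeds $a$. Let $N_j$ be the number of large jumps in $T_j$, and let $J_j$ be their sum. Then $x_j=J_j+M_j+Y_j$, where

$$
M_j=\int_{T_j}\int_{|u|\le a}u\,(\mu-\bar\mu)(ds,du),\qquad Y_j=\int_{T_j}\tilde b_s\,ds+\int_{T_j}\sigma_s\,dW_s .
$$

Here $\tilde b_s=b_s-\int_{a<|u|\le1}u\,g(s/k,du)$, so $\tilde b-b$ is bounded by (A1).

*Step 1: few intervals are bad.* Call $j$ *bad* if $N_j\ge2$, or $|Y_j|>v$, or $|M_j|>2a$. Otherwise call it *good*. We bound the three probabilities in turn.

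Since $N_j$ is Poisson with mean at most $C\Delta$,

$$
P(N_j\ge2)\le E\,N_j(N_j-1)\le C\Delta^2 .
$$

By (A2) and the Jensen and Burkholder–Davis–Gundy inequalities, $E|\int_{T_j}\tilde b\,ds|^\alpha\le C\Delta^\alpha$ and $E|\int_{T_j}\sigma\,dW|^p\le C\Delta^{p/2}$. Markov's inequality and (1) give

$$
P(|Y_j|>v)\le C\Delta v .
$$

Finally, let $\lambda=\pm a^{-1}\log(1/\Delta)$. For $|u|\le a$, the exponential series gives $e^{\lambda u}-1-\lambda u\le(u/a)^2e^{|\lambda|a}=u^2/(a^2\Delta)$. Hence

$$
Ee^{\lambda M_j}=\exp\int_{T_j}\int_{|u|\le a}(e^{\lambda u}-1-\lambda u)\,d\bar\mu\le C,
\qquad\text{so}\qquad P(|M_j|>2a)\le C\Delta^2 .
$$

Let $B=\sum_{j\text{ bad}}(1+N_j)$. Since $1+N_j\le2+N_j(N_j-1)$, these bounds give

$$
EB\le Ckv. \tag{2}
$$

*Step 2: a good interval is miscounted only if it has a jump near the threshold.* For $|z|\ge\varepsilon$, let

$$
e_j(z)=\big|1\{x_j\in I(z)\}-\mu(T_j\times I(z))\big| .
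$$

The bad indices contribute at most $B$ to $\sum_je_j(z)$. If $j$ is good, then $|x_j-J_j|\le v+|M_j|<\varepsilon$, and there are two cases.

- If $N_j=0$, then $e_j(z)=0$.
- If $N_j=1$, then $\mu(T_j\times I(z))=1\{J_j\in I(z)\}$. So $e_j(z)\le1$, and $e_j(z)=0$ unless $z$ lies between $x_j$ and $J_j$. That requires $|J_j-z|\le v+|M_j|$.

With $l=\lfloor z/v\rfloor$, the good indices therefore contribute at most

$$
K_l=\sum_{j=1}^n1\big\{N_j=1,\ |J_j-lv|\le2v+|M_j|\big\}.
$$

The incomplete interval $(\lfloor n\theta\rfloor\Delta,k\theta]$ contains at most $\max_jN_j\le1+B$ large jumps. Altogether,

$$
\sqrt k\,\|G_n-G_n^\circ\|\le1+2B+\sup_{l\in\mathbb Z}K_l . \tag{3}
$$

*Step 3: no threshold has many jumps near it.* The variables $K_l$ depend only on $\mu$, whose restrictions to disjoint sets are independent. Thus each $K_l$ is a sum of independent indicators, and $M_j$ is independent of $(N_j,J_j)$. Moreover,

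$$
E|M_j|\le(EM_j^2)^{1/2}\le C\sqrt\Delta\le Cv .
$$

Let $m_l=EK_l$. Since $h$ is bounded on $\{|u|\ge a\}$, the probability that $T_j$ contains a large jump whose size lies in a given interval of length $L$ is at most $C\Delta L$. Conditioning on $M_j$ gives

$$
m_l\le\sum_jC\Delta\,E(4v+2|M_j|)\le Ckv .
$$

An interval of length $4v+2|M_j|$ contains at most $5+2|M_j|/v$ multiples of $v$, so

$$
\sum_lm_l\le\sum_jP(N_j=1)\,E(5+2|M_j|/v)\le Ck .
$$

Independence of the indicators gives $Ee^{K_l}\le e^{(e-1)m_l}\le e^{2m_l}$. Using $e^x-1\le xe^x$, we obtain

$$
Ee^{\sup_lK_l}\le1+\sum_l\big(Ee^{K_l}-1\big)\le1+\sum_l2m_le^{2m_l}\le1+Ck\,e^{Ckv}.
$$

By Jensen's inequality, $E\sup_lK_l\le Ckv+\log(1+Ck)$. Insert this and (2) into (3), and note that $v\sqrt k=\sqrt{n\Delta^{1+\tau}}$. ∎

## 4. The limit theorem

A *rectangle* is a subset of $A$ that is a product of two intervals, not necessarily closed or bounded. For a signed measure $Z$ on $A$, we also write $Z$ for the function $t\mapsto Z(Q_t)$.

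**Lemma 2.** *Let $Z_n$ be random finite signed measures on $A$ whose values on disjoint rectangles are independent, centred and square integrable. Suppose that for every rectangle $R$,*

$$
Z_n(R)\rightsquigarrow\mathcal N(0,\Lambda(R))\qquad\text{and}\qquad EZ_n(R)^2\to\Lambda(R). \tag{4}
$$

*Then $Z_n\rightsquigarrow G$ in $\ell^\infty(A)$, where $G$ is tight, centred and Gaussian with covariance $\Lambda(Q_t\cap Q_{t'})$. Moreover, for each $\delta>0$ there is a map $\pi_\delta:A\to A$ with finite range such that*

$$
\limsup_nE\|Z_n-Z_n\circ\pi_\delta\|\le C\delta^{1/4}. \tag{5}
$$

*The constant $C$ and the family $(\pi_\delta)$ depend only on $\Lambda$.*

**Proof.** Any finitely many sets $Q_t$ are unions of members of one finite family of disjoint rectangles. So independence and (4) give convergence of the finite-dimensional laws. By (F1), applied to the partition into fibres of $\pi_\delta$, it remains to prove (5).

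*A maximal inequality.* Let $\eta>0$ and $\phi(x)=(|x|-\eta)_+$. For a rectangle $R$, put $Z_n^*(R)=\sup_t|Z_n(Q_t\cap R)|$. We claim that

$$
E\,\phi(Z_n^*(R))^2\le16\,E\,\phi(Z_n(R))^2 . \tag{6}
$$

By symmetry, assume that $R$ lies in the half $\{z\ge\varepsilon\}$. Take a grid $\theta_1<\dots<\theta_r=1$, $z_1>\dots>z_r=\varepsilon$, and put $V_{il}=\phi\big(Z_n(Q_{(\theta_i,z_l)}\cap R)\big)$.

The grid cuts $R$ into an array of rectangles on which $Z_n$ takes independent centred values. Reveal these values in order of the index $i$. Since $\phi$ is convex, each $(V_{il})_i$ is a submartingale in this filtration, and hence so is $(\max_lV_{il})_i$. Revealing them in order of $l$ shows that $(V_{rl})_l$ is a submartingale too. Two applications of Doob's inequality give

$$
E\max_{i,l}V_{il}^2\le4\,E\max_lV_{rl}^2\le16\,EV_{rr}^2 .
$$

Refining the grid proves (6) by monotone convergence.

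By (4), the sequence $Z_n(R)^2$ is uniformly integrable. Since $\phi(x)^2\le\min(x^2,x^4/\eta^2)$, we may pass to the Gaussian limit on the right of (6) and bound it by the fourth moment:

$$
\limsup_nE\,\phi(Z_n^*(R))^2\le48\,\Lambda(R)^2/\eta^2. \tag{7}
$$

*Strips.* The marginals of $\Lambda$ are finite and have no atoms. We can therefore partition each half of $A$ into finitely many strips of $\Lambda$-mass at most $\delta$, once by cutting the $\theta$-axis and once by cutting the $z$-axis. Summing over the strips $S$ of both kinds,

$$
\sum_S\Lambda(S)^2\le2\delta\Lambda(A).
$$

The strips intersect in finitely many cells. Let $\pi_\delta$ map each cell to a fixed point of that cell.

If $t$ and $t'$ lie in one cell and differ in only one coordinate, then $Q_t\triangle Q_{t'}$ lies in a single strip $S$. In that case $|Z_n(t)-Z_n(t')|\le2Z_n^*(S)$. Changing one coordinate at a time gives

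$$
\|Z_n-Z_n\circ\pi_\delta\|\le4\max_SZ_n^*(S)\le4\eta+4\Big(\sum_S\phi(Z_n^*(S))^2\Big)^{1/2}.
$$

By (7) and Jensen's inequality, the left side of (5) is at most $4\eta+C\sqrt\delta/\eta$. Take $\eta=\delta^{1/4}$. ∎

**Proof of Theorem 1.** Let

$$
Z_n(R)=k^{-1/2}(\mu-\bar\mu)\big(\{(ky,u):(y,u)\in R\}\big).
$$

This is a Poisson variable with mean $k\Lambda(R)$, centred and divided by $\sqrt k$. So (4) holds, and the values on disjoint sets are independent. Lemma 2 gives $G_n^\circ\rightsquigarrow G$.

By Lemma 1 and (A3), $E\|G_n-G_n^\circ\|\to0$. Hence $G_n\rightsquigarrow G$ by (F3).

Finally, $E(G(t)-G(t'))^2=\Lambda(Q_t\triangle Q_{t'})=\rho(t,t')^2$, so (F2) gives the assertions about $\rho$. ∎

## 5. The bootstrap and other consequences

Let $\xi_1,\xi_2,\dots$ be i.i.d. with mean 0 and variance 1, defined on a separate factor of the probability space. Write $E_\xi$ for expectation over these variables alone. The bootstrap process of [HVD] is

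$$
\hat G_n(\theta,z)=k^{-1/2}\sum_{j\le n\theta}\xi_j\big(1\{x_j\in I(z)\}-\Delta\,U_n(1,z)\big).
$$

**Theorem 2** (contains [HVD, Theorem 3.3]). *Under (A1)–(A3), $\hat G_n$ converges weakly to $G$ conditionally on the data, in probability. That is, in outer probability,*

- *(a)* $\ \sup_{f\in BL_1}|E_\xi f(\hat G_n)-Ef(G)|\to0$;
- *(b)* $\ E_\xi f(\hat G_n)^*-E_\xi f(\hat G_n)_*\to0$ *for every* $f\in BL_1$.

*The stars denote the minimal jointly measurable majorant and the maximal jointly measurable minorant.*

**Proof.** Let $\mathcal X_n\subset\mathbb R^n$ be the set of data vectors $(x_j)$ for which $\|U_n-U\|\le k^{-1/4}$. By Theorem 1, the data lie in $\mathcal X_n$ with probability tending to 1.

Fix an arbitrary deterministic vector in $\mathcal X_n$ for each large $n$. Let $Z_n$ put mass $\xi_j/\sqrt k$ at each point $(j/n,x_j)$ that lies in $A$. Its values on disjoint sets are independent and centred.

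By inclusion–exclusion, with monotone limits to handle the endpoints, the number of these points in a rectangle $R$ differs from $k\Lambda(R)$ by at most $4k^{3/4}$. Hence $E_\xi Z_n(R)^2\to\Lambda(R)$. This gives (4) directly if $\Lambda(R)=0$, and by the i.i.d. central limit theorem otherwise. So Lemma 2 applies to $Z_n$.

By Doob's inequality,

$$
E_\xi\|\hat G_n-Z_n\|\le\frac{\Delta\|U_n\|}{\sqrt k}\,E_\xi\max_{i\le n}\Big|\sum_{j\le i}\xi_j\Big|\le C\sqrt\Delta .
$$

Thus, along the chosen sequence of data, $\hat G_n$ satisfies (5) with $E_\xi$ in place of $E$. By (F3), the supremum in (a) also tends to 0. Since the sequence was arbitrary, both statements hold uniformly over $\mathcal X_n$. This proves (a).

For (b), note that $f(\hat G_n\circ\pi_\delta)$ is jointly measurable, being a continuous function of finitely many coordinates of $\hat G_n$. Therefore, almost surely,

$$
0\le f(\hat G_n)^*-f(\hat G_n)_*\le2\|\hat G_n-\hat G_n\circ\pi_\delta\| .
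$$

On $\mathcal X_n$, the $E_\xi$-expectation of the right side is at most $C\delta^{1/4}+o(1)$. Since $\delta$ is arbitrary, (b) follows. ∎

**The measure of time variation.** For $\zeta\le\theta$, put $\Phi f(\zeta,\theta,z)=f(\zeta,z)-(\zeta/\theta)f(\theta,z)$, with $0/0=1$. The measure of time variation in [HVD] is $\Phi U$, and its estimator is $\Phi U_n$. The map $\Phi$ is linear with norm at most 2. So Theorems 1 and 2 give $\sqrt k\,(\Phi U_n-\Phi U)\rightsquigarrow\Phi G$ and the conditional convergence of $\Phi\hat G_n$ to $\Phi G$. These are Theorems 3.2 and 3.4 of [HVD].

**The change-point rate.** For completeness, we recall how [HVD, Theorem 4.2] follows. Let

$$
\mathcal D(\theta)=\sup\big\{|\Phi U(\zeta,\theta',z)|:\ \zeta\le\theta'\le\theta,\ |z|\ge\varepsilon\big\},
$$

and define $\mathcal D_n$ in the same way from $U_n$. Suppose that $\theta_0=\inf\{\theta:\mathcal D(\theta)>0\}<1$, and that $\mathcal D(\theta_0+s)\sim cs^\varpi$ as $s\downarrow0$ for some $c,\varpi>0$. Take $\varkappa_n\to\infty$ with $\varkappa_n=o(\sqrt k)$. The estimator $\hat\theta_n$ is the Lebesgue measure of the set $\{\theta\in[0,1]:\sqrt k\,\mathcal D_n(\theta)\le\varkappa_n\}$.

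With probability tending to 1, we have $\sqrt k\sup_\theta|\mathcal D_n-\mathcal D|\le2\|G_n\|\le\varkappa_n$. The set then contains $[0,\theta_0)$ and is contained in $\{\mathcal D\le2\varkappa_n/\sqrt k\}$. Since $\mathcal D$ is nondecreasing, for large $n$ this gives

$$
0\le\hat\theta_n-\theta_0\le C(\varkappa_n/\sqrt k)^{1/\varpi}.
$$

## 6. The sampling condition is sharp

Remark 2.5 of [HVD] notes that $n\Delta^3\to0$ suffices when $b$ and $\sigma$ are deterministic and bounded and $h$ is smooth. That variant is not part of their Theorem 3.1 and is not treated here. For the random coefficients that the theorem allows, the condition in (A3) cannot be relaxed.

**Proposition 3.** *Let $p>2$, $\Delta\to0$ and $n\Delta^{1+\tau}\to c\in(0,\infty)$. There are processes satisfying (A1) and (A2) for which the conclusion of Theorem 1 fails with $\varepsilon=2$.*

**Proof.** Take $\sigma=0$, $h(y,u)=1_{(1,3]}(u)$ and $v=\Delta^{\tau/2}$. For $s\in T_j$, let $b_s=v/\Delta$ if a jump with size in $[2-v,2)$ has occurred during $((j-1)\Delta,s)$. Otherwise let $b_s=0$.

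The process $b$ is adapted and left-continuous, hence predictable. By the identity in (1),

$$
E|b_s|^\alpha\le(v/\Delta)^\alpha\,\Delta v=1 .
$$

So (A1) and (A2) hold.

The increments $x_j$ are i.i.d. Suppose $T_j$ contains exactly one jump, of size $u$, and a fraction $r$ of $T_j$ remains after it. Then $x_j\ge2$ if and only if $u\ge2-rv$. Therefore

$$
P(x_j\ge2)=\Delta\int_0^1(1+rv)\,dr+O(\Delta^2)=\Delta(1+v/2)+O(\Delta^2).
$$

We have $U(1,2)=1$, $k\to\infty$, $v\sqrt k\to\sqrt c$ and $\Delta\sqrt k\to0$. The central limit theorem for binomial variables now gives $G_n(1,2)\rightsquigarrow\mathcal N(\sqrt c/2,\,1)$, which is not centred. ∎
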